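\documentclass[12pt,english]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Profits in competitive insurance markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that Bertrand competition need not eliminate the profits of insurers who face adverse selection.
Identical firms offer menus of exclusive, possibly long-term, contracts to a consumer who is privately informed about her risk.
For every number $n$ of firms there is an open set of markets in which \emph{every} equilibrium gives the industry a profit of at least $c\,\Gamma/n$.
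Here $\Gamma>0$ is the welfare cost of the Rothschild--Stiglitz allocation and $c>0$ does not depend on $n$.
This order, which is that of Cournot competition, is exact: a symmetric equilibrium always exists, and in it the industry earns at most $2\Gamma/(n+1)$.

With a single loss size and one-period contracts, symmetric equilibria have zero profits, but long-term contracts restore the lower bound.
What competition guarantees in every market is that each type obtains at least her Rothschild--Stiglitz utility.
With two Markov types, profits are zero and all equilibria, symmetric or not, have the same outcome, which I compute.
\end{abstract}

\section{Introduction}

The theory of competitive insurance is built on the premise that insurers break even.
The usual justification is undercutting: if the industry made money, a firm could collect all the contracts on sale, improve them slightly, and take the whole market.
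This argument is correct when firms use pure strategies.
But pure strategy equilibria often fail to exist \citep{RS}, and mixed equilibria have been studied mainly with two risk types.
\citet{FL22} extends the competitive model to long-term contracts and evolving risk, and leaves open both mixed strategies and larger type spaces.

In this paper I ask whether the premise is true once these two restrictions are removed.
A consumer has one of finitely many risk types, which may follow a Markov chain.
All types have the same utility function.
There are $n\geq2$ identical risk-neutral firms, which simultaneously offer menus of exclusive contracts.
There are no fixed costs, capacity constraints, search frictions or opportunities to collude.

The premise is false.
Let $\Gamma$ be the aggregate risk premium that consumers still bear in the Rothschild--Stiglitz (RS) allocation.
Proposition \ref{prop:main}, the main result, gives for each $n$ an open set of one-period markets in which total profits are at least $c\,\Gamma/n$ in every equilibrium, whatever the consumer's rule for breaking ties between firms.
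The constant $c>0$ depends only on the utility function.
Proposition \ref{prop:upper} shows that no better order is possible, since symmetric equilibria exist and yield at most $2\Gamma/(n+1)$.
For comparison, the firms in a linear Cournot market earn a share $2n/(n+1)^2$ of the first-best surplus.

Profits come from cross-subsidies.
To cover consumers who are merely at risk of some peril, a firm must also subsidize those who are certain to suffer it.
The subsidy resembles the cost of opening a product line.
If there are many more perils than firms, some firm must open several lines at once.
Two lines of the same firm compete for the consumers who could use either of them.
Each half of the firm's portfolio, offered alone, would keep all of these consumers, so the profits of the two halves add up to more than the profit of the whole.
If the whole earned zero, one half would be a profitable deviation.
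Hence the whole earns more than zero.

The difficulty is to carry out this argument for all equilibria, without being able to compute any of them.
The tool is a rigidity property of two-type markets (Lemma \ref{lem:rigid}).
If no firm can make money in such a market and the industry does not lose money, then the distribution of the best offer is pinned down.
This remains approximately true when both hypotheses hold approximately, uniformly in $n$.
It determines how often each line is opened.

Sections \ref{sec:profit} and \ref{sec:competition} develop the general model and show that each type always obtains at least her RS utility.
Section \ref{sec:zero} identifies two settings in which profits do vanish.
One is the dynamic two-type model, where I find all equilibria.
For finite horizons and unbounded utility, this confirms the conjecture on mixed equilibria in the conclusion of \citet{FL22}.
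The other is the one-period model with a single loss size and symmetric strategies.
Section \ref{sec:positive} proves the main result, and shows that it holds with a single loss size once contracts are long-term.

\subsection*{Related literature}

Zero profits are imposed by, or follow directly from, the equilibrium concepts of \citet{RS}, \citet{Wilson}, \citet{Riley} and \citet{AG}.
Mixed equilibria with two types are studied by \citet{RW} and \citet{DM}.
The closest paper is \citet{FL17}, who shows that the static two-type game has a unique symmetric equilibrium and characterizes it.
The form of the equilibrium in Proposition \ref{prop:two} is his.
I add long-term contracts and rule out asymmetric equilibria for any number of firms, by a different argument.
\citet{GGM} and \citet{LSVZ} also describe menus by utilities and use increasing differences to rank them.
Profits in their models come from consumers who see only some of the offers.

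\citet{Smart}, \citet{Wambach} and \citet{Villeneuve} find profitable contracts when consumers also differ in their attitudes to risk and each firm sells one contract.
\citet{Snow} argues that such profits do not survive unrestricted competition.
Here menus are unrestricted and preferences are common.
\citet{BM} construct profitable mixed equilibria of Bertrand games in which monopoly profits are unbounded.
Here they are bounded, and no zero-profit equilibrium exists at all.

The definition of the RS allocation without single crossing follows \citet{MT}.
The existence proof adapts \citet{SZ}; see also \citet{CF}.
Lemma \ref{lem:margins}(iv) uses the idea of sharing a small part of the profit with the consumer, as in \citet{MP}.

\section{Model}\label{sec:model}

\subsubsection*{Types}

There are $T<\infty$ periods.
In period $t$ the consumer privately learns her type $\theta_t$, which lies in a finite set $\Theta$ and follows a Markov chain with transition probabilities $\pi_{ik}$.
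The initial type has distribution $\mu$, with support $I$.
Given $\theta_t=i$, a contractible outcome $\omega$ is drawn from a distribution $p_i$ on a finite set $\Omega$, independently of everything else, and yields income $y(\omega)>0$.

\subsubsection*{Preferences}

The utility function $u$ maps $(0,\infty)$ onto $\R$, as the logarithm does.
It is strictly concave and continuously differentiable, with $u'>0$.
Write $\psi=u^{-1}$, and scale $u$ so that $\psi'(0)=1$.
Firms are risk neutral.
All parties evaluate streams by their discounted averages, with a common discount factor $\delta\in(0,1)$.
For initial type $i$, let $\bar y_i$ be expected average income and let $\underline V_i$ be utility without insurance.

\subsubsection*{Long-term contracts}

A flow contract is a vector $x\in\R^\Omega$ of utilities, which provides consumption $\psi(x(\omega))$ after outcome $\omega$.
A long-term contract $z$ specifies a flow contract for each period.
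It may depend on the type reports made from period 2 up to that period, and on signals $\phi(\omega)$ of earlier outcomes.
As in \citet{FL22}, the function $\phi$ is exogenous and describes how much experience rating is allowed.

By the revelation principle and the Markov property, I consider only the set $Z$ of contracts in which truthful reporting is optimal for every current type after every history.
For $z\in Z$, let $U_i(z)$ be the utility of initial type $i$ and let $\xi_i(z)$ be the profit made on her.
The set $Z$ is a polyhedral cone, $U_i$ is linear and $\xi_i$ is concave.

\subsubsection*{Competition}

Each of $n\geq2$ firms simultaneously offers a menu, with a contract intended for each $i\in I$.
Remaining uninsured is treated as a contract that every menu contains.
Knowing $\theta_1$, the consumer takes one of the best contracts available, and both sides are committed to it.
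Within a menu she takes the intended contract and reports truthfully whenever this is optimal.
Between firms she may break ties in any way, and her rule is part of the equilibrium.
Firms may randomize, independently of each other.
An equilibrium is \emph{symmetric} if all firms use the same strategy.

\section{Profit maximization}\label{sec:profit}

A menu affects the consumer's choice of firm only through the vector $V\in\R^I$ of utilities it provides, which I call an \emph{offer}.
Given the offer, the largest profit that can be made on type $i$ is the \emph{margin}
\[
\Pi_i(V)\equiv\sup\left\{\xi_i(z)\;:\;z\in Z,\ U_i(z)=V_i,\ U_k(z)\leq V_k\text{ for all }k\in I\right\}.
\]
Let $\V$ be the set of offers for which all these problems are feasible.
Write $\Pi=\sum_i\mu_i\Pi_i$, $\one=(1,\dots,1)$, and $\vee$ for the coordinatewise maximum.

\begin{lem}\label{lem:margins}
The set $\V$ is a polyhedral cone. For $V,V'\in\V$:

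(i) The supremum is attained, $\Pi_i$ is concave and continuous, and $\Pi$ is strictly concave.

(ii) $V\vee V'\in\V$, and $\Pi_i(V\vee V')\geq\Pi_i(V)$ if $V_i\geq V_i'$.

(iii) $V+t\one\in\V$ for all $t\in\R$, $\Pi_i(V+t\one)$ is strictly decreasing in $t$, and $\Pi_i(V)\leq\bar y_i-\psi(V_i)$.

(iv) $\left(V_i+\varepsilon\Pi_i(V)\right)_{i\in I}\in\V$ for all small $\varepsilon>0$.
\end{lem}
\begin{proof}
In Appendix \ref{app:margins}.
\end{proof}

The problems for different types are separate, so a firm can attain all the margins at once.
Firms therefore compete by choosing offers in $\{V\in\V:V\geq\underline V\}$, and the firm that wins type $i$ earns $\mu_i\Pi_i(V)$ from her.

The offers with no negative margin form a closed set, which contains $\underline V$, is bounded above and is closed under $\vee$.
Its greatest element $R$ is the \emph{RS allocation}.
All margins are zero at $R$, since otherwise (ii) and (iv) would give a larger element.
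The welfare cost of this allocation is
\[
\Gamma\equiv\sum_{i\in I}\mu_i\left[\bar y_i-\psi(R_i)\right].
\]

\section{Competitive analysis}\label{sec:competition}

I will take limits of markets, so it is useful to allow a slightly larger class of games.

\begin{defn}
An \emph{offer game} consists of weights $\mu_i>0$, a closed set of offers $\K\subset\R^I$, and continuous margins $\Pi_i$ on $\K$ with $\Pi_i(V)\leq C-V_i$ for a constant $C$.
The set $\K$ has a least element, at which no margin is negative.
The game is \emph{regular} if $(V_i+\varepsilon\Pi_i(V))_i\in\K$ for every $V\in\K$ and all small $\varepsilon>0$.
\end{defn}

A market is a regular offer game, by Lemma \ref{lem:margins} and because $\Pi_i(V)\geq0$ when $V_i=\underline V_i$.

Let $V^j$ be the random offer of firm $j$, let $P_j$ be its expected profit, and let $V^{\max}=V^1\vee\dots\vee V^n$.
Let $F_i$ be the distribution function of $V_i^{\max}$, and let $F_i^j$ be that of the best offer made to type $i$ by the rivals of $j$.
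If all ties were broken as firm $j$ wishes, an offer $W$ would earn
\[
D_j(W)\equiv\sum_i d_{ij}(W),\qquad
d_{ij}(W)\equiv\mu_i\max\left\{F_i^j(W_i-)\,\Pi_i(W),\ F_i^j(W_i)\,\Pi_i(W)\right\}.
\]

\begin{lem}\label{lem:eq}
(i) In an offer game, equilibrium offers are bounded.

(ii) In a regular game, a profile is an equilibrium if and only if $P_j\geq D_j(W)$ for all $j$ and all $W\in\K$.
In that case, almost surely, $D_j(V^j)=P_j$ and the expected profit of firm $j$ on type $i$, given $V^j$, is $d_{ij}(V^j)$.

(iii) Let $(\mu,\K,\Pi_i)$ be regular.
Let $(\mu^\nu,\K^\nu,\Pi_i^\nu)$ be a sequence of offer games with a common $C$, bounded least elements and $\mu^\nu\to\mu$.
Suppose that every point of $\K$ is a limit of points $V^\nu\in\K^\nu$.
Suppose also that whenever such points converge to $V$ along a subsequence, $V\in\K$ and $\Pi_i^\nu(V^\nu)\to\Pi_i(V)$ along it.
Then every sequence of equilibria has a subsequence whose offer distributions and profits converge to those of an equilibrium of the limit game.
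\end{lem}
\begin{proof}
In Appendix \ref{app:eq}.
\end{proof}

By (ii), a firm wins the ties at which its margin is positive and loses those at which it is negative.
In a symmetric equilibrium this implies that
\begin{equation}\label{eq:atoms}
\Pi_i(V^j)=0\quad\text{almost surely when $V_i^j$ is at an atom of its distribution.}
\end{equation}
Otherwise, with positive probability, all firms would tie with margins of the same nonzero sign, and they can neither all win nor all lose.

Call $R$ \emph{constrained efficient} if $\Pi(V)\leq0$ for all $V\geq R$ in $\V$.

\begin{proposition}\label{prop:floor}
Every market has a symmetric equilibrium.
In every equilibrium, $V^{\max}\geq R$ almost surely.
Moreover, $V^{\max}=R$ almost surely if and only if $R$ is constrained efficient.
\end{proposition}

\begin{proof}
Take finite sets of offers that contain $\underline V$ and increase to a dense set.
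With uniform tie-breaking, each finite game has a symmetric equilibrium \citep{Nash}.
Lemma \ref{lem:eq}(iii) then gives existence.

Fix any equilibrium, and let $a_i$ be the lower end of the support of $V_i^{\max}$.
Suppose that $t=\max_i(R_i-a_i)>0$.
Put $X=R-t\one$ and $r=\min_i\Pi_i(R-\frac t2\one)>0$.
Take $\varepsilon\in(0,t/2)$ such that no $X_i+\varepsilon$ is an atom of any $V_i^j$.
Consider the $n$ unilateral deviations in which a firm replaces its offer $V$ by $V\vee(X+\varepsilon\one)$.

By Lemma \ref{lem:margins}(ii), a deviator loses nothing on type $i$ outside the event $E_i=\{V_i^{\max}<X_i+\varepsilon\}$.
On $E_i$, each deviator wins type $i$ with a margin of at least $r$.
The original winner had $V_i\geq X_i$, so its margin was at most $\Pi_i(V\vee X)$.
By uniform continuity, its margin falls by $o(1)$ as $\varepsilon\to0$.
The $n$ gains thus add up to at least
\[
\sum_i\mu_i\,\mathbb P(E_i)\left[(n-1)r-o(1)\right].
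\]
Some $E_i$ has positive probability, so this is positive for small $\varepsilon$, a contradiction.

Realized industry profit is at most $\Pi(V^{\max})$, so $\E\,\Pi(V^{\max})\geq0$.
If $R$ is constrained efficient, strict concavity gives $\Pi(V)<0$ for all other $V\geq R$, and hence $V^{\max}=R$.
Conversely, if $V^{\max}=R$ then profits are zero.
Any $V\geq R$ with $\Pi(V)>0$ would give the profitable deviation $V+\varepsilon\one$.
\end{proof}

\begin{cor}\label{cor:normalize}
Replacing each equilibrium offer $V^j$ by $V^j\vee R$ gives an equilibrium of the regular game with $\K=\{V\in\V:V\geq R\}$.
Profits and best offers are unchanged.
\end{cor}
\begin{proof}
Keep the same winners.
Their offers to the types they win are unchanged, so profits do not fall.
The functions $D_j$ are unchanged on $\K$, because $\Pi_i(W)\geq0$ when $W_i=R_i$.
Profits cannot exceed the supremum of $D_j$, so they are unchanged and Lemma \ref{lem:eq}(ii) applies.
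\end{proof}

The next result is what remains of the undercutting argument when firms randomize.

\begin{proposition}\label{prop:upper}
In every symmetric equilibrium, $\sum_jP_j\leq 2\Gamma/(n+1)$.
\end{proposition}

\begin{proof}
All firms earn the same $P$, and each offer is at least $R$.
Draw $V^0,V^1,\dots,V^n$ independently from the equilibrium distribution and rank them for each type, breaking ties uniformly.
By (\ref{eq:atoms}), $P$ is what $V^1$ earns against $V^2,\dots,V^n$ under this ranking.
When $V^0$ is added, $V^1$ loses type $i$ exactly when $V^0$ is first and $V^1$ is second.
This has probability $1/(n(n+1))$, and the margin lost is at most $\bar y_i-\psi(R_i)$.
By Lemma \ref{lem:margins}(ii), the deviation $V^0\vee V^1$ earns at least as much as $V^0$ and $V^1$ do together among the $n+1$ offers.
Hence $P\geq2\left[P-\Gamma/(n(n+1))\right]$.
\end{proof}

\section{Markets with zero profits}\label{sec:zero}

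\subsection{Two types}\label{subsec:two}

Let $\Theta=I=\{l,h\}$, with $p_l\neq p_h$ and $\bar y_l<\bar y_h$.
The horizon, the transitions and the signals are arbitrary.
Since $p_l\neq p_h$, the first flow contract can be adjusted to give any pair of utilities, so $\V=\R^2$.
Constant consumption $\bar y_l$ breaks even on $l$ and is profitable on $h$, so $R_l=u(\bar y_l)<R_h$.

Write an offer as $(b,v)=(V_l,V_h)$, and set
\[
g(b,v)=\Pi_h(b,v),\qquad L(b)=\psi(b)-\bar y_l,\qquad f=\mu_hg-\mu_lL.
\]
Then $\Pi_l\leq-L$, with equality if $b\leq v$.
Also, $g(b,v)=\bar y_h-\psi(v)$ if $b\geq v$.

\begin{lem}\label{lem:g}
(i) The function $g$ is concave, continuously differentiable and supermodular.
It is nondecreasing in $b$, strictly decreasing in $v$, and bounded above on $\{(b,v)\geq R\}$.

(ii) The function $L$ is convex and continuously differentiable, $L'>0$, and $g(R)=L(R_l)=0$.

(iii) If $f$ vanishes at two distinct ordered points, it is positive at their midpoint.
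\end{lem}
\begin{proof}
In Appendix \ref{app:margins}.
\end{proof}

The following definitions, and Lemma \ref{lem:rigid}, use only these three properties.
On the compact interval $\{b\geq R_l:f(b,R_h)\geq0\}$, define the continuous break-even curve $\hat v$ by $f(b,\hat v(b))=0$.
By (iii), it has a unique maximizer $b^*$.
For $b<b^*$ we have $f(b^*,\hat v(b))>0$.
Concavity then gives $f_b(b,\hat v(b))>0$, and $\hat v$ is strictly increasing up to $b^*$.
For $R_l<b\leq b^*$, put
\[
\kappa(b)=\frac{f_b(b,\hat v(b))}{\mu_lL(b)},\qquad
\hat F(b)=\exp\left(-\int_b^{b^*}\kappa(t)\,dt\right).
\]
If $b^*>R_l$, the integral diverges at $R_l$, so $\hat F$ is a continuous distribution function with support $[R_l,b^*]$.
If $b^*=R_l$, let $\hat F$ be the point mass at $R_l$.

\begin{lem}[Rigidity]\label{lem:rigid}
Consider a bounded random pair that is at least $R$, has marginals $F_l$ and $F_h$, and satisfies $\E f\geq0$.
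Suppose that, for some $\vartheta>0$,
\begin{equation}\label{eq:deter}
\mu_hF_h(v)^\vartheta g(b,v)\leq\mu_lF_l(b-)^\vartheta L(b)\qquad\text{for all }(b,v)\geq R.
\end{equation}
Then $F_l^\vartheta=\hat F$, and $F_h(\hat v(b))=F_l(b)$ for $R_l<b\leq b^*$.
\end{lem}

\begin{proof}
Let $b(t)$ and $v(t)$, for $t\in(0,1]$, be the left-continuous quantile functions.
Since $F_l(b(t)-)\leq t\leq F_h(v(t))$, condition (\ref{eq:deter}) gives $f(b(t),v(t))\leq0$.
Among bounded pairs with given marginals, the expectation of a continuous supermodular function is largest for the comonotone pair \citep{Lorentz}.
Thus $\int_0^1f(b(t),v(t))\,dt\geq0$.
By left-continuity, $v(t)=\hat v(b(t))$ for every $t$.

The curve $(b(t),v(t))$ has no jump at any $t\in(0,1)$.
At the midpoint $(b,v)$ of a jump we would have $f>0$ and $F_l(b-)\leq t\leq F_h(v)$, contradicting (\ref{eq:deter}).
If $b(t)>R_l$, then $\mu_hg=\mu_lL>0$ at $(b(t),v(t))$, so (\ref{eq:deter}) forces
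\begin{equation}\label{eq:ranks}
F_l(b(t)-)=t=F_h(v(t)).
\end{equation}
Condition (\ref{eq:deter}) also gives $f(b,v(1))\leq0$ for $b>b(1)$.
If $b(\cdot)$ is constant, (\ref{eq:ranks}) shows that it equals $R_l$.
Then $b^*=R_l$ and we are done.

Otherwise let $J=(b(0+),b(1)]$.
By (\ref{eq:ranks}), $F_l$ is continuous and positive on $J$, and $F_h(\hat v(b))=F_l(b)$ there.
With $G=F_l^\vartheta$, condition (\ref{eq:deter}) at $(b',\hat v(b))$ reads
\begin{equation}\label{eq:ode}
\frac{G(b')}{G(b)}\geq1+\frac{f(b',\hat v(b))}{\mu_lL(b')}=1+\kappa(b)(b'-b)+o(|b'-b|),
\end{equation}
uniformly on compact subsets of $J$.
Exchanging $b$ and $b'$ gives $(\log G)'=\kappa$ on $J$.
So $f_b\geq0$ along the curve, while $f_b(b(1),v(1))\leq0$.
Hence $b(1)$ maximizes $f(\cdot,v(1))$, which means that $b(1)=b^*$.
Finally, $b(0+)=R_l$.
Otherwise $\kappa$ would be bounded on $J$, whereas (\ref{eq:ranks}) gives $G(b(t))=t^\vartheta\to0$.
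\end{proof}

\begin{proposition}\label{prop:two}
With two types, profits are zero in every equilibrium.
If $b^*=R_l$, every equilibrium has $V^{\max}=R$.
If $b^*>R_l$, the equilibrium distribution of offers is unique: each firm draws $b$ from $\hat F^{1/(n-1)}$ and offers $(b,\hat v(b))$, where $\hat v(b)>b$.
\end{proposition}

\begin{proof}
If $b^*=R_l$, then $\Pi\leq f\leq0$ above $R$ and Proposition \ref{prop:floor} applies.
Let $b^*>R_l$.
An equilibrium exists, and I normalize it as in Corollary \ref{cor:normalize}.
The offers found below are strictly above $R$, so the normalization will turn out to change nothing.

\emph{Zero profits.}
Suppose $P_j>0$, and let $b_0$ and $v_0$ be the lower ends of the supports of $V_l^j$ and $V_h^j$.
Since $\Pi_l\leq0$, both $g$ and $F_h^j$ are bounded away from zero at the offers of $j$.
Hence $F_h^j(v_0)>0$ and, as $g$ decreases in $v$, $g(b_0,v_0)>0$.
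Any rival $j'$ then has $D_{j'}(b_0,v_0+\varepsilon)>0$ for small $\varepsilon$, because $F_l^{j'}(b_0-)=0$.
So all firms have positive profits.
Applying $F_h^j(v_0)>0$ to each firm shows that they share the same $v_0$ and all have an atom there.
They cannot all win this tie, which contradicts Lemma \ref{lem:eq}(ii).

\emph{Marginals.}
Zero profits imply that, for every $j$,
\begin{equation}\label{eq:deterj}
\mu_hF_h^j(v)\,g(b,v)\leq\mu_lF_l^j(b-)\,L(b)\qquad\text{for all }(b,v)\geq R.
\end{equation}
For $b>v$ this follows from the inequality at $(v,v)$.
Since $\prod_jF_i^j=F_i^{n-1}$, taking geometric means where $g>0$ gives (\ref{eq:deter}) with $\vartheta=(n-1)/n$.
Also $\E f(V^{\max})\geq0$, so Lemma \ref{lem:rigid} applies.
At $(b,\hat v(b))$, with $R_l<b\leq b^*$, the two sides of (\ref{eq:deter}) are equal and positive.
Each inequality (\ref{eq:deterj}) must then hold with equality there.
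Therefore $G=F_l^j$ also satisfies (\ref{eq:ode}), and $F_l^j(b)=F_h^j(\hat v(b))=\hat F(b)$ for every $j$.
Dividing $F_i$ by $F_i^j$ gives the stated marginals.

\emph{Offers lie on the curve.}
For $R_l<b\leq b^*$ we have $f_b\geq0$, and so $g_b>0$, at $(b,\hat v(b))$.
This implies $\hat v(b)>b$.
Fix $v=\hat v(b_1)$ with $R_l<b_1\leq b^*$.
Where $g(b,v)>0$, the logarithm of $\mu_l\hat F(b)L(b)/[\mu_h\hat F(b_1)g(b,v)]$ has derivative
\[
\frac{g_b}{g}(b,\hat v(b))-\frac{g_b}{g}(b,v)
\]
in $b$, and it is zero at $b=b_1$.
By Lemma \ref{lem:g}(i), this derivative has the sign of $b-b_1$.
So the offer $(b,v)$ loses money unless $b=b_1$.
\end{proof}

Every accepted contract thus comes from a profit-maximizing mechanism for a utility pair with $V_h>V_l$, as \citet{FL22} conjectured.

\subsection{One period and one loss size}

\begin{proposition}\label{prop:binary}
Let $T=1$, let there be two outcomes with different incomes, and let the types have distinct loss probabilities in $(0,1)$.
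Then profits are zero in every symmetric equilibrium, for any number of types and any prior.
\end{proposition}
\begin{proof}
In Appendix \ref{app:eq}.
\end{proof}

The proof uses single crossing to attach the lower part of one menu to the upper part of another without any loss.
The next section shows what can happen when menus cannot be combined in this way.

\section{Markets with positive profits}\label{sec:positive}

\begin{proposition}\label{prop:main}
There is a constant $c>0$, depending only on $u$, such that for every $n\geq2$ the inequality
\begin{equation}\label{eq:main}
\sum_{j=1}^nP_j\ \geq\ \frac{c}{n}\,\Gamma\ >\ 0\qquad\text{in every equilibrium}
\end{equation}
holds

(i) on a nonempty open set of one-period markets $(\mu,p,y)$, in which all $p_i$ have full support and all incomes are distinct; and

(ii) in some multi-period market with two outcomes per period and unrestricted experience rating.
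\end{proposition}

\subsection{The market}

Let $T=1$.
The outcomes are $M$ perils $m=1,\dots,M$, each with income $y_0=\psi(0)$, and two outcomes $o$ and $o'$ with no loss and income $y_1=\psi(1)$.
There are three kinds of types.
\begin{itemize}
\item Type $A_m$, with weight $a$, suffers peril $m$ for sure.
\item Type $B_m$, with weight $1$, has outcome $o$ with probability $\eta$ and suffers peril $m$ otherwise.
\item Type $C_e$, with weight $\beta/M$, is defined for each pair $e=\{m,m'\}$ of perils.
She has outcome $o'$ with probability $\lambda\eta$, and otherwise suffers $m$ or $m'$ with equal probabilities.
\end{itemize}
Scaling the weights to sum to one does not affect (\ref{eq:main}).
The constants $a$, $\beta$ and $\lambda$ will not depend on $n$.
The number $M$ will be of order $n$, and $\eta$ will be sent to zero last.

Put $\tau=y_1-y_0$ and $\chi(t)=\psi(t)-\psi(0)-t$.
The function $\chi$ is strictly convex, with $\chi(0)=\chi'(0)=0$ and $\chi(1)=\tau-1>0$.
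Define
\[
g(b,v)=\tau-v-\chi\left((v-b)^+\right).
\]
Measure utilities and profits in units of $\eta$, and let $b_m$, $v_m$ and $v_e$ be the offers to $A_m$, $B_m$ and $C_e$.

\begin{lem}\label{lem:limit}
Every offer is feasible.
In these units $\Pi_i(V)\leq\tau-V_i$ if $\lambda\leq1$, and as $\eta\to0$ the margins converge pointwise to
\begin{equation}\label{eq:limit}
\Pi_{A_m}=-b_m,\qquad\Pi_{B_m}=g(b_m,v_m),\qquad
\Pi_{C_e}=\lambda\,g\left(\frac{b_m+b_{m'}}{2\lambda},\frac{v_e}{\lambda}\right).
\end{equation}
\end{lem}

\begin{proof}
A contract for type $i$ can deter any type whose support is not contained in that of $i$, at no cost, by specifying low utility outside the latter.
So nobody constrains the contract of $A_m$, and its margin is $-b_m-\chi(\eta b_m)/\eta$.
Only $A_m$ and $A_{m'}$ constrain the contract of $C_e$.
Let it give utilities $\eta x_m$ and $\eta x_{m'}$ after the two perils and $t$ after $o'$.
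The constraints are $x_m\leq b_m$, $x_{m'}\leq b_{m'}$ and
\[
(1-\lambda\eta)\frac{x_m+x_{m'}}2+\lambda t=v_e,
\]
and the profit is
\[
\lambda\tau-v_e-\lambda\chi(t)-(1-\lambda\eta)\frac{\chi(\eta x_m)+\chi(\eta x_{m'})}{2\eta}.
\]
The term $\chi(t)$ is smallest at $\lambda t=\left(v_e-(1-\lambda\eta)(b_m+b_{m'})/2\right)^+$.
This choice is feasible with $x_m$ and $x_{m'}$ bounded as $\eta\to0$, and then the last term vanishes in the limit.
The argument for $B_m$ is the same, with one peril and $\lambda=1$.
\end{proof}

The greatest offer with no negative margin in (\ref{eq:limit}) is $R$, given by $b_m=0$, $v_m=1$ and $v_e=\lambda$.
The \emph{limit game} is the regular offer game with margins (\ref{eq:limit}) and $\K=\{V\geq R\}$.
Its important feature is that the two subsidies are substitutes in serving $C_e$.
Either one is enough to reach the largest possible margin:
\begin{equation}\label{eq:saturation}
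\Pi_{C_e}\leq\lambda\tau-v_e,\quad\text{with equality if $v_e\leq\lambda\tau$ and $b_m\geq2\lambda\tau$ for some $m\in e$.}
\end{equation}

\subsection{Product lines}

Call the pair $(A_m,B_m)$ \emph{line} $m$.
It is a two-type game with $\mu_l=a$, $\mu_h=1$, $L(b)=b$ and
\[
f(b,v)=\tau-v-ab-\chi\left((v-b)^+\right).
\]
It clearly has properties (i) and (ii) of Lemma \ref{lem:g}.
Between two distinct ordered zeros of $f$ the linear part changes, so $(v-b)^+$ changes too.
Strict convexity of $\chi$ then gives property (iii).
Hence $\hat v$, $b^*$, $\hat F$ and Lemma \ref{lem:rigid} are available.

For $a<\chi'(1)$ we have $f_b(0,1)>0$, and so $0<b^*<\hat v(b^*)\leq\tau$.
Note that
\begin{equation}\label{eq:negative}
g(b,v)<0\quad\text{if $b\geq0$ and $v>1+b$.}
\end{equation}
Thus $\hat v(b)-b\leq1$, which gives $\kappa(b)\leq(\chi'(1)-a)/(ab)$ and
\[
\hat F(b)\geq\left(b/b^*\right)^{(\chi'(1)-a)/a}\qquad\text{for }0<b\leq b^*.
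\]
Set
\[
\lambda=\frac{b^*}{4\tau},\qquad b_+=2\lambda\tau=\frac{b^*}2,\qquad b_-=\frac{\lambda(\tau-1)}2.
\]
The ratio $b_-/b^*$ does not depend on $a$.
I fix $a$ so close to $\chi'(1)$ that $\hat F(b_-)\geq0.9$, and let $\zeta=(1-\hat F(b_+))/2>0$.

\begin{lem}\label{lem:stable}
There is $\varepsilon_0>0$, independent of $n$, with the following property.
Suppose that $n\geq2$ independent bounded offers in one line satisfy $\E f(V^{\max})\geq-\varepsilon_0$ and
\begin{equation}\label{eq:approx}
F_h^j(v)\,g(b,v)\leq aF_l^j(b-)\,b+\varepsilon_0\qquad\text{for all $j$ and all }(b,v)\geq(0,1).
\end{equation}
Then $F_l(b_-)\geq3/4$ and $F_l(b_+)\leq1-\zeta$.
\end{lem}

\begin{proof}
Truncate both coordinates of all offers at $\tau$.
This does not lower $f$, it preserves (\ref{eq:approx}) because $g\leq0$ for $v\geq\tau$, and it does not affect the conclusion.

Suppose there are counterexamples with $n_\nu$ firms and errors $\varepsilon_\nu\to0$.
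Along a subsequence, $(n_\nu-1)/n_\nu\to\vartheta\in[1/2,1]$ and $V^{\max}$ converges in law.
The limit satisfies $\E f\geq0$; call its marginals $G_l$ and $G_h$.
I claim that they satisfy (\ref{eq:deter}).

Take continuity points $b$ of $G_l$ and $v$ of $G_h$ with $g(b,v)>0$.
If $G_l(b)>0$, then eventually $F_l^j(b-)\geq F_l(b-)\geq G_l(b)/2$ for all $j$.
The right side of (\ref{eq:approx}) is then at most $F_l^j(b-)\left[ab+2\varepsilon_\nu/G_l(b)\right]$.
Taking geometric means over $j$ and passing to the limit gives (\ref{eq:deter}).
If $G_l(b)=0$, then $\min_jF_l^j(b-)\leq F_l(b-)^{1/2}\to0$.
Since $F_h\leq F_h^j$, condition (\ref{eq:approx}) gives $G_h(v)=0$, and (\ref{eq:deter}) holds again.
Other points follow by approaching $b$ from below and $v$ from above; at $b=0$ there is nothing to prove.

Lemma \ref{lem:rigid} now gives $G_l=\hat F^{1/\vartheta}$.
This function is continuous, with $G_l(b_-)\geq0.81$ and $G_l(b_+)\leq1-2\zeta$.
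So the conclusion holds for large $\nu$, a contradiction.
\end{proof}

\subsection{Profits}

Set $\beta=\min\{1,\varepsilon_0/\tau\}$ and $M=\lceil2n/\zeta\rceil$.

\begin{lem}\label{lem:profits}
In every equilibrium of the limit game,
\[
\sum_jP_j\geq c_1\equiv\min\left\{\varepsilon_0,\ 3\beta\zeta b_-/16\right\}.
\]
\end{lem}

\begin{proof}
Assume that $\sum_jP_j\leq\varepsilon_0$, since otherwise we are done.
To \emph{drop} a type is to lower her offer to $R_i$.
This makes her margin nonnegative.

\emph{Step 1. Lemma \ref{lem:stable} applies to every line.}
A firm can make any offer in line $m$ and drop all other types.
As $P_j\leq\varepsilon_0$, this gives (\ref{eq:approx}).
It can also drop $A_m$, $B_m$ and every $C_e$ with $m\in e$, which affects no other margin.
Its equilibrium profit on these types together is therefore nonnegative.
The whole industry earns at most $\beta\tau\leq\varepsilon_0$ on the $M-1$ types $C_e$ involved.
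So it earns at least $-\varepsilon_0$ in line $m$, and hence $\E f(V^{\max})\geq-\varepsilon_0$ there.

Say that an offer \emph{opens} line $m$ if $b_m\geq b_+$.
Let $N_j$ be the number of lines opened by firm $j$.
Each line is opened by some firm with probability at least $\zeta$, so
\begin{equation}\label{eq:count}
\sum_j\E N_j\geq\zeta M.
\end{equation}

\emph{Step 2. Every type $C_e$ can be served at a profit.}
Dropping $C_e$ affects no other margin, so a firm never wins her with a negative margin.
With probability at least $1/2$, every firm has $b_m\leq b_-$ for both $m\in e$.
On this event, (\ref{eq:negative}) shows that the best offer to $C_e$ is at most $\lambda+b_-$.
Consider a firm that opens a line in $e$ and offers $v_e=\lambda+b_-$.
By (\ref{eq:saturation}), its margin is $\lambda\tau-\lambda-b_-=b_-$.
Its term $d_{C_ej}$ is therefore at least $\beta b_-/(2M)$.

\emph{Step 3. Splitting an offer.}
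Let $V$ satisfy $D_j(V)=P_j$ and open $N$ lines.
Let $S_1$ consist of $\lfloor N/2\rfloor$ of the open lines, and let $S_2$ consist of all other lines, open or not.
For $r=1,2$, let the offer $W^r$ agree with $V$ on the lines in $S_r$ and on the pairs contained in $S_r$.
Let it drop the other lines and the pairs disjoint from $S_r$.

It remains to specify the offers to pairs $e=\{m,m'\}$ with $m\in S_1$ and $m'\in S_2$.
In $W^1$, offer $\min\{v_e,\lambda\tau\}$.
Since line $m$ is open, (\ref{eq:saturation}) shows that $W^1$ earns at least as much on $C_e$ as $V$ does.
In $W^2$, offer $\lambda+b_-$ if line $m'$ is open, and drop $C_e$ otherwise.
By Step 2,
\[
2P_j\geq D_j(W^1)+D_j(W^2)\geq P_j+\lfloor N/2\rfloor\lceil N/2\rceil\,\frac{\beta b_-}{2M}.
\]
Hence $P_j\geq\beta b_-(N_j^2-1)/(8M)$ almost surely.

\emph{Step 4. Summing over firms.}
By Jensen's inequality and (\ref{eq:count}), $\sum_j\E N_j^2\geq\zeta^2M^2/n$.
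Since $\zeta M\geq2n$,
\[
\sum_jP_j\geq\frac{\beta b_-}{8M}\left(\frac{\zeta^2M^2}{n}-n\right)
\geq\frac{3\beta b_-}{32}\cdot\frac{\zeta^2M}{n}\geq\frac{3\beta\zeta b_-}{16}.\qedhere
\]
\end{proof}

As $\eta\to0$, the rescaled welfare cost $\Gamma$ tends to
\begin{equation}\label{eq:gamma}
M(\tau-1)+\beta\lambda(\tau-1)\frac{M-1}2<2M\tau\leq\frac{6\tau n}{\zeta}.
\end{equation}
So (\ref{eq:main}) holds strictly in the limit game with $c=c_1\zeta/(6\tau)$.
Appendix \ref{app:approx} completes the proof of Proposition \ref{prop:main} by carrying this strict inequality over to the markets in its statement.

\section{Conclusion}\label{sec:conclusion}

Competition in menus guarantees every type her RS utility, in all finite markets of the kind studied here.
It does not guarantee zero profits.
The industry profit that cannot be competed away is of order $\Gamma/n$ in the worst case.
With a single loss size, long-term contracts are enough to produce it, because a history of accidents plays the role of a peril.

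Several limitations should be kept in mind.
The constant $c$ is small, and the number of types in the construction grows like $n^2$.
The contracts penalize outcomes that the intended type is unlikely to have, as the general contracting model permits.
The Markov chain in Proposition \ref{prop:main}(ii) is built for the purpose, and I do not know whether positive profits arise with stochastically monotone risk.
I have also assumed a finite horizon and utility that is unbounded in both directions.

Finally, the upper bound concerns symmetric equilibria.
It is open whether a fixed market can have asymmetric equilibria whose profits stay away from zero as the number of firms grows.

\pagebreak
\section*{Appendix}
\appendix

\section{Results on margins}\label{app:margins}

Let $\alpha$ be the weight of period 1 in discounted averages.
A contract $z$ consists of a flow contract $x$ and, if $T>1$, a continuation menu after each signal.
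Let $w(\phi)\in\R^\Theta$ be the utilities provided by that menu.
Then
\begin{equation}\label{eq:recursion}
U_k(z)=\sum_\omega p_k(\omega)\Big[\alpha x(\omega)+(1-\alpha)\sum_{k'}\pi_{kk'}w_{k'}(\phi(\omega))\Big].
\end{equation}
Write $\Pi_k'$ for the margins of the $(T-1)$-period market with initial types $\Theta$.

\begin{proof}[Proof of Lemma \ref{lem:margins}]
The set $\V$ is an intersection of projections of polyhedral cones.
Take $V^\nu\to V$ and contracts feasible for type $i$ at $V^\nu$, with profits bounded below.
The flow utilities that type $i$ receives with positive probability are bounded above, since $\psi$ is positive and unbounded.
They are then bounded below, since $V_i^\nu$ is bounded.
The feasible pairs consisting of an offer and these utilities form a projection of a polyhedron, which is closed.
So the supremum is attained and $\Pi_i$ is upper semicontinuous.

Averaging contracts shows that $\Pi_i$ is concave, and strictly so along segments on which $V_i$ changes.
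A finite concave function on a polyhedron is lower semicontinuous \citep[Theorems 10.2 and 20.5]{Rock}.
This proves (i).
For (ii), give each type her contract from the offer she prefers.
For (iii), add a constant to all flow utilities, and use Jensen's inequality.

I prove (iv) by induction on $T$, for all sets of initial types.
Let $z$ be optimal for type $i$ at $V$.
We may assume that its continuation menus attain the margins $\Pi_k'(w(\phi))$, as this leaves (\ref{eq:recursion}) unchanged.
Replace $x$ by $x+\varepsilon(y-\psi(x))$, and each $w_k(\phi)$ by $w_k(\phi)+\varepsilon\Pi_k'(w(\phi))$.
The latter is feasible by induction.
By (\ref{eq:recursion}), the new contract gives type $k$ the utility $U_k(z)+\varepsilon\xi_k(z)$.
For $k=i$ this is $V_i+\varepsilon\Pi_i(V)$.
If $U_k(z)=V_k$, then $z$ is feasible for type $k$, so $\xi_k(z)\leq\Pi_k(V)$.
If $U_k(z)<V_k$, the constraint remains slack for small $\varepsilon$.
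\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:g}]
Concavity, monotonicity and the bound follow from Lemma \ref{lem:margins}.
Part (ii) is immediate.
Part (iii) holds because $L$ is strictly convex and $g$ is strictly concave along segments on which $v$ changes.
As $p_l\neq p_h$, we can adjust the first flow contract of an optimal contract linearly so as to move $(U_l,U_h)$ in any direction.
This gives a differentiable lower bound that touches $g$ at the given point.
A concave function with such a bound at every point is continuously differentiable.

It remains to show that the cost $K_i=\bar y_i-\Pi_i$ is submodular, for both types.
I use induction on $T$ and a standard conjugacy argument.
By (\ref{eq:recursion}),
\[
K_i(V)=\inf\Big\{\sum_sk_s(t_s)\;:\;\sum_sQ_st_s=V\Big\},
\]
where each $Q_s$ is a nonnegative matrix and each $k_s$ is submodular.
Indeed, there are three kinds of variables $t_s$.
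The scalars $x(\omega)$ have costs $\alpha p_i(\omega)\psi$.
The vectors $w(\phi)$ have costs that are nonnegative combinations of the $(T-1)$-period costs.
The slack in the other type's constraint is a scalar, with cost zero on $\R_+$ and $+\infty$ elsewhere.

For $d,d'\geq0$,
\[
(q+d)\cdot t+(q+d')\cdot t'\leq q\cdot(t\wedge t')+(q+d+d')\cdot(t\vee t').
\]
So the convex conjugate of each $k_s$ satisfies
\[
k_s^*(q+d)+k_s^*(q+d')\leq k_s^*(q)+k_s^*(q+d+d').
\]
The function $K_i^*(q)=\sum_sk_s^*(Q_s^\top q)$ inherits this inequality, and is therefore supermodular.

Take $b\leq b'$, $v\leq v'$ and $q,q'\in\R^2$.
Put $r=(q_1\wedge q_1',\,q_2\vee q_2')$ and $r'=(q_1\vee q_1',\,q_2\wedge q_2')$.
Then
\[
q\cdot(b,v)+q'\cdot(b',v')\leq r\cdot(b,v')+r'\cdot(b',v).
\]
Also $K_i^*(r)+K_i^*(r')\leq K_i^*(q)+K_i^*(q')$.
This is supermodularity if $q$ and $q'$ are ordered, and an equality otherwise.
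The finite convex function $K_i$ is the conjugate of $K_i^*$.
Taking suprema over $q$ and $q'$ gives $K_i(b,v)+K_i(b',v')\leq K_i(b,v')+K_i(b',v)$.
\end{proof}

\section{Competitive analysis}\label{app:eq}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
(i) The least offer guarantees a nonnegative profit, so almost every equilibrium offer has nonnegative expected profit.
All margins are at most some $C'\geq0$, determined by $C$ and the least offer.
Choose $B$ such that $C'\sum_k\mu_k+\mu_i(C-B)<0$ for all $i$.
If some firms offer type $i$ more than $B$, one of them wins her, and together they lose money.
This event must have probability zero.
The bound $B$ can be chosen uniformly along the sequence in (iii).

(iii) Let $s_{ij}$ be the probability that type $i$ chooses firm $j$.
Along a subsequence, the joint laws of $(V^1,\dots,V^n,s)$ converge.
In the limit the offers are independent and lie in $\K$, and $s_{ij}(V_i^{\max}-V_i^j)=0$.
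Profits converge, by the assumption on the margins.
The limit tie-breaking rule is the conditional expectation of $s$ given the offers.

Fix $W\in\K$, and take offers $W^\nu\in\K^\nu$ that converge to $(W_i+\varepsilon\Pi_i(W))_i$.
Suppose firm $j$ offers $W^\nu$.
If $\Pi_i(W)>0$, the lower limit of its probability of winning type $i$ is at least $F_i^j(W_i)$.
If $\Pi_i(W)<0$, the upper limit is at most $F_i^j(W_i-)$.
Letting $\nu\to\infty$ and then $\varepsilon\to0$ gives $P_j\geq D_j(W)$.
No offer $W$ can earn more than $D_j(W)$, so the limit is an equilibrium.

(ii) The last sentence gives sufficiency, and the argument for a constant sequence gives necessity.
Given $V^j$, the expected profit of firm $j$ on type $i$ is at most $d_{ij}(V^j)$.
So $P_j\leq\E D_j(V^j)\leq P_j$, and all these inequalities hold with equality almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:binary}]
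Number the types from the riskiest to the safest.
The utility and the profit of a contract are affine in the loss probability.
Drop the firm's index, write $G_i$ for $F_i^j$, and suppose that the common profit $P$ is positive.
Each $d_i$ is upper semicontinuous.

Let $Q_k$ be the maximum of $\sum_{i\leq k}d_i$ over a compact set of offers that contains the equilibrium offers, with $Q_0=0$.
Let $k$ be the first index with $Q_k\geq P$, and let $W^*$ attain $Q_k$.
Then $d_k(W^*)>0$.
So $G_k(W_k^*)>0$, and the optimal contract $x^*$ of type $k$ is profitable.
It reduces the gap between consumption in the two outcomes, since otherwise it would be worse for type $k$ than no insurance.
It is therefore profitable on all types $i>k$ as well.

For any offer $W$ with $W_k\leq W_k^*$, define $W'$ by
\[
W_i'=W_i^*\ \text{ for }i\leq k,\qquad W_i'=\max\{W_i,U_i(x^*)\}\ \text{ for }i>k.
\]
This offer is feasible, with the following contracts.
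Types $i\leq k$ keep their contracts from $W^*$.
By single crossing, all safer types $i'>k$ weakly prefer $x^*$ to these.
A type $i>k$ with $W_i>U_i(x^*)$ keeps her contract from $W$.
Type $k$ weakly prefers $x^*$ to it, and hence so do all riskier types.
The remaining types receive $x^*$, with a positive margin.

Take first $W=\underline V$.
The types $i\leq k$ contribute at least $P$ to $D(W')$, and no other type contributes a negative amount.
As $D(W')\leq P$, it follows that $G_i(U_i(x^*))=0$ for all $i>k$.

Now let $a_k\leq W_k^*$ be the lower end of the support of the offers to type $k$.
There is an offer $W$ in the compact set with $D(W)=P$, $W_k=a_k$ and $d_k(W)=0$.
If $a_k$ is an atom, this follows from (\ref{eq:atoms}).
Otherwise take a limit of equilibrium offers.
Then $\sum_{i>k}d_i(W)\geq P-Q_{k-1}>0$.
The types $i>k$ with $W_i\leq U_i(x^*)$ contribute zero to both $D(W)$ and $D(W')$.
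The other types $i>k$ contribute at least as much to $D(W')$ as to $D(W)$.
So $D(W')>P$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{app:approx}

Fix $n$.
Call a game \emph{profitable} if $\Gamma>0$ and the infimum of $\sum_jP_j$ over its equilibria exceeds $c\,\Gamma/n$.
All markets are normalized as in Corollary \ref{cor:normalize}.

\subsection*{A continuity principle}

Consider a sequence of markets in which all offers are feasible.
Suppose that the weights converge to positive limits, that the margins obey a common bound $C-V_i$, and that they converge pointwise.
Suppose the limit is a market, or the limit game, with RS allocation $R$.
Finite concave functions that converge pointwise converge uniformly on compact sets \citep[Theorem 10.8]{Rock}.

All limit margins are positive at $R-t\one$ for $t>0$, so eventually $R^\nu\geq R-t\one$.
Any limit point of $R^\nu$ has no negative margin, and so is at most $R$.
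Hence $R^\nu\to R$.
In each application below, this makes $\Gamma$ converge as well.
By Lemma \ref{lem:eq}(iii), if the limit is profitable, then so are all but finitely many markets in the sequence.

Lemmas \ref{lem:limit} and \ref{lem:profits}, together with (\ref{eq:gamma}), now show that the market of Section \ref{sec:positive} is profitable for small $\eta$.
Fix such an $\eta$ and return to the original units.

\subsection*{Part (i)}

Replace each $p_i$ by $(1-\varepsilon)p_i+\varepsilon q$, where $q$ is a fixed distribution on $\Omega$ or on a larger finite set.
I claim that the margins converge as $\varepsilon\to0$.

Given a contract $x$ in the perturbed market, consider the contract $(1-\varepsilon)x+\varepsilon\,(q\cdot x)\one$ in the original market.
It gives every type the same utility and, by Jensen's inequality, costs no more.
So the upper limit of the perturbed margins is at most $\Pi_i(V)$.

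For the lower limit, lower every coordinate of $V$ other than $V_i$ by $t>0$, and take an optimal contract for type $i$.
Extend it arbitrarily to any new outcomes.
After a vanishing constant is added, it is feasible at $V$ in the perturbed market.
Let $\varepsilon\to0$ and then $t\to0$.
This also shows that, for small $\varepsilon$, the convex cone of feasible offers contains the unit vectors and their negatives, and so is all of $\R^I$.

Taking $q$ uniform on $\Omega$ gives a profitable market with full support.
Margins converge along every sequence $(\mu^\nu,p^\nu,y^\nu)$ that tends to this market.
The lower limit is obtained as before.
The upper limit follows because, with full support, contracts with bounded cost and utility are bounded.
So a whole neighborhood of this market is profitable.
The markets in it that have full support and distinct incomes form a nonempty open set.

\subsection*{Part (ii)}

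Let income in each period be $y_0$ or $y_1$, and let $\phi$ be the identity.
To each $\omega\in\Omega$ assign a sequence of incomes for periods $2,\dots,T$.
It equals $y(\omega)$ in every period but one, where it takes the other value.
Use a different exceptional period for each $\omega$, so that the sequences are distinct when $T$ is large.

The initial types and their weights are those of the static market, and all have income $y_0$ in period 1.
Type $i$ then moves to a type $(\omega,2)$ with probability $p_i(\omega)$.
Type $(\omega,t)$ receives the period-$t$ income of sequence $\omega$ for sure, and moves to $(\omega,t+1)$.
The types $(\omega,T)$ are absorbing.

Given a contract, let $x_0$ be its flow utility in period 1, and let $x(\omega)$ be the continuation utility of type $(\omega,2)$.
Initial type $i$ obtains $\alpha x_0+(1-\alpha)\,p_i\cdot x$.
By Jensen's inequality, the cost of serving her is at least
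\[
\alpha\psi(x_0)+(1-\alpha)\sum_\omega p_i(\omega)\psi(x(\omega)).
\]
Any $(x_0,x)$ can be delivered at exactly this cost.
In period 2, let the consumer choose an option $\omega$, and ignore later reports.
Option $\omega$ gives utility $x(\omega)$ in every period, except that utility in period $T$ is very low unless realized incomes have followed sequence $\omega$.
Type $(\omega,2)$ then chooses option $\omega$.

The costs in this market are therefore those of the perturbed static market of part (i), with $\varepsilon=\alpha$ and $q$ concentrated on one new outcome.
Let $T\to\infty$ and $\delta\to1$.
Then $\alpha\to0$, and each $\bar y_i$ tends to its static value.
The margins converge, so the market is eventually profitable. \qed

\end{document}
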